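# Heun-to-hypergeometric reductions with algebraic argument: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidunas–Filipuk and van Hoeij–Vidunas classified the non-Liouvillian Heun equations obtained from a hypergeometric equation by a rational change of variable. We classify those obtained by an arbitrary algebraic change of variable. There are exactly 106 further equations, and one square root suffices for each. In particular, there are no new parametric families. The proof rests on a descent theorem valid for any number of singular points and arbitrary complex exponents.

## 1. Results

All equations are Fuchsian of order two. Equations differing by a prefactor $y\mapsto\theta y$ are identified. We call $L$ a *pull-back* of $E$ if its solutions are the functions $\theta(x)\,y(\varphi(x))$, where $y$ solves $E$. The pull-back is *rational* or *algebraic* according as $\varphi$ is.

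We assume that $L$ is *non-Liouvillian*. Equivalently, its projective monodromy $\rho_L$ has Zariski dense image in $\mathrm{PGL}_2(\mathbb C)$.

### Previous work

Vidunas and Filipuk [VF] found the 61 rational hypergeometric-to-Heun pull-backs with a free parameter. Their main result, Theorem 2.1, lists the possible $j$-invariants and exponent differences. Van Hoeij and Vidunas [HV] added 366 Galois orbits without a parameter, which completes the rational non-Liouvillian case. Van Hoeij and Kunwar [HK] treated rational pull-backs with five singular points.

Algebraic arguments are explicitly set aside in [VF, §4] and [HK]. Examples and heuristic algorithms are known [TY, IH]. Algebraic correspondences have been studied for uniformizing triangle equations, through Margulis' theorem, and for generic parameters [CFN, BCFN]. The recent paper [Sh] leaves open which algebraic changes of variable give isomorphic hypergeometric modules. I know of no earlier completeness theorem for Heun equations with algebraic argument.

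### New results

A *lattice* is a Fuchsian group $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ of finite covolume. Let $X_\Gamma$ be the compactified quotient of the upper half-plane $\mathbb H$. Cusps count as cone points of order $\infty$. The uniformizing equation $U_\Gamma$ has exponent difference $1/e$ at a cone point of order $e$.

Signatures are written $(g;e_1,\dots,e_n)$, omitting $g=0$. If $\Gamma$ is *quadrilateral*, that is, of signature $(e_1,\dots,e_4)$, then $U_\Gamma$ is a Heun equation. Call a quadrilateral lattice, and its equation, *exceptional* if it is commensurable with an arithmetic triangle group but lies in no triangle group.

**Theorem 1.** *A non-Liouvillian Heun equation is an algebraic pull-back of a hypergeometric equation if and only if it is a rational pull-back of one, or is exceptional. These cases are mutually exclusive.*

*Up to Möbius transformations there are exactly **106** exceptional equations, given in Table 1. For each of them, with singular points $0,1,t,\infty$, one can take $\varphi\in\mathbb C(x,\sqrt R)$, where $R$ divides $x(x-1)(x-t)$.*

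In Table 1, $\Gamma_{\mathfrak n}$ is the normalizer of an Eichler order of level $\mathfrak n$ in the quaternion algebra of the triangle group $\Gamma_1$. An entry "$N\,(e,f)$" means that $\mathfrak n$ has norm $N$ and $\Gamma_{\mathfrak n}$ has signature $(2,2,e,f)$. The mark ×$k$ means that there are $k$ such ideals. The letter gives the exceptional subgroups of $\Gamma_{\mathfrak n}$:

- **A:** $\Gamma_{\mathfrak n}$ only.
- **B:** $\Gamma_{\mathfrak n}$ and two groups $(2,2,f,f)$.
- **C:** $\Gamma_{\mathfrak n}$, three groups $(2,2,f,f)$ and one group $(f,f,f,f)$.
- **D:** $\Gamma_{\mathfrak n}$ and one group $(2,2,f,f)$.

**Table 1.**

| $\Gamma_1$ | Levels | Equations |
|---|---|---|
| (2,3,∞) | 5 (2,∞) B; 6 (2,∞) D; 7 (3,∞) A; 10 (4,∞) A | 7 |
| (2,4,6) | 5 (2,4) B; 7 (2,6) B; 13 (4,6) A | 7 |
| (2,3,8) | 7 (2,3) B ×2; 17 (2,8) B ×2; 25 (3,8) A | 13 |
| (2,3,12) | 3 (2,3) B; 13 (3,12) A ×2 | 5 |
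| (2,4,12) | 2 (2,4) B | 3 |
| (2,4,5) | 9 (2,4) B; 11 (2,5) B ×2 | 9 |
| (2,5,6) | 4 (2,6) B; 5 (2,10) C | 8 |
| (2,3,10) | 4 (2,3) B; 9 (2,6) C; 11 (2,10) B ×2 | 14 |
| (3,4,6) | 3 (3,6) A | 1 |
| (2,3,7) | 13 (2,3) B ×3; 27 (2,6) C; 29 (2,7) B ×3; 43 (3,7) A ×3; 56 (2,14) B | 29 |
| (2,3,9) | 8 (2,4) C; 19 (3,9) A ×3 | 8 |
| (2,5,20) | 5 (5,20) A | 1 |
| (2,3,24) | 9 (3,24) A | 1 |

Each equation is determined by its group; I do not tabulate numerical values of $t$ or of the accessory parameter. Many of the individual groups are known (see for example [T2, Su, Sij]). What is new is that they are exactly the missing reductions.

**Corollary.** *The conclusion of [VF, Theorem 2.1] holds for every non-Liouvillian Heun equation with four singular points that has an irrational exponent difference and is an algebraic pull-back of a hypergeometric equation.*

Indeed, such an equation is not exceptional, so it is a rational pull-back of some $E$. Then $E$ has an irrational exponent difference, and every point above it is singular. Varying that exponent therefore gives a parametric transformation.

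We also treat a much wider notion of reduction. Call $L$ *${}_2F_1$-solvable* if a nonzero solution lies in a Liouvillian extension of a differential field generated over $\mathbb C(x)$ by finitely many algebraic functions $\varphi_i$ and functions $y_i(\varphi_i)$, where each $y_i$ solves some hypergeometric equation.

**Theorem 2 (descent).** *Let $L$ be a non-Liouvillian equation on $\mathbb P^1$ with any number of singular points.*

1. *If $L$ is an algebraic pull-back of a hypergeometric equation, then it is a rational pull-back either of a hypergeometric equation or of $U_\Gamma$, with $\Gamma$ commensurable with an arithmetic triangle group.*
2. *If $L$ is ${}_2F_1$-solvable, then $\tau\rho_L$ is the monodromy of such a rational pull-back for some $\tau\in\mathrm{Aut}(\mathbb C)$.*

**Theorem 3.** *A non-Liouvillian Heun equation $L$ is ${}_2F_1$-solvable if and only if one of the following mutually exclusive conditions holds.*

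*(a) Its solutions are*
$$\theta\cdot\big(r_0\,y(\varphi)+r_1\,y'(\varphi)\big),\tag{1}$$
*where $y$ runs over the solutions of one hypergeometric equation and $\varphi,r_0,r_1,\theta'/\theta\in\mathbb C(x)$.*

*(b) For some $\tau\in\mathrm{Aut}(\mathbb C)$, $\tau\rho_L$ is the monodromy of an exceptional equation with the same singular points.*

*In case (b), formula (1) holds over a quadratic extension of $\mathbb C(x)$.*

The dichotomy in Theorem 2 is in the spirit of Margulis' commensurator theorem and of Corlette–Simpson [CS], but neither is used. The use of Galois conjugate Schwarz triangles follows [T1, CW]. No computer calculation is needed.

## 2. Projective structures

An equation up to prefactor on a compact Riemann surface $C$ is a *projective structure*, or *structure* for short. It is given by a ratio $s$ of two solutions, up to Möbius transformations. In a local coordinate $u$ at $p$, the Schwarzian derivative is
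$$\{s,u\}=\frac{1-\delta_p^2}{2u^2}+O(1/u),$$
where $\pm\delta_p$ is the exponent difference. The point $p$ is *singular* if $\{s,u\}$ has a pole. The difference of two structures is a meromorphic quadratic differential.

Monodromy is always projective, is taken up to conjugacy, and is compared outside a common finite set. Zariski density is preserved by $\mathrm{Aut}(\mathbb C)$ and by passing to subgroups of finite index.

Throughout, $\ell:\mathbb C\to\mathbb R$ denotes a $\mathbb Q$-linear map with $\ell(1)=1$. For a structure $P$ on a curve of genus $g$, put
$$a_\ell(P)=2g-2+\sum_p\big(1-|\ell(\delta_p)|\big).$$
Pull-back multiplies $\delta_p$ by the ramification index. So Riemann–Hurwitz gives $a_\ell(\varphi^*P)=\deg\varphi\cdot a_\ell(P)$, a variant of a formula of Baldassarri and Dwork.

The first lemma adapts Poincaré's uniqueness argument for projective structures.

**Lemma 1.** *(a) If structures $P_1,P_2$ on $C$ have the same monodromy and $a_\ell(P_1)+a_\ell(P_2)>0$, then $P_1=P_2$.*

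*(b) Let $\pi:C\to X$ be a Galois covering. Suppose that $a_\ell(P)>0$ and that $P$ has monodromy $\pi^*\rho$, with $\rho$ Zariski dense. Then $P=\pi^*P_X$ for a structure $P_X$ with monodromy $\rho$.*

*Proof.* (a) Choose $s_1,s_2$ with identical monodromy, and suppose $s_1\ne s_2$. The expression
$$\eta=\frac{(s_1-s_2)^2}{ds_1\,ds_2}$$
is invariant under simultaneous Möbius transformations. It is therefore a nonzero single-valued section of $K_C^{-2}$. At a point $p$, let $\delta_1,\delta_2$ be the two exponent differences. The Frobenius expansions give three cases.

- *Trivial local monodromy.* We may take both $s_i$ holomorphic. Then $\operatorname{ord}ds_i=|\delta_i|-1$, so $\operatorname{ord}\eta\ge2-|\delta_1|-|\delta_2|$, with $\delta_i\in\mathbb Z$.
- *Monodromy $s\mapsto\lambda s$, $\lambda\ne1$.* With suitable signs, $s_i=u^{\delta_i}h_i$, where the $h_i$ are holomorphic units and $\delta_1-\delta_2\in\mathbb Z$. So $\operatorname{ord}\eta\ge2-|\delta_1-\delta_2|$.
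- *Monodromy $s\mapsto s+2\pi i$.* Here $s_i=\log u+h_i$, where $h_i$ has a pole of order $\delta_i\in\mathbb Z_{\ge0}$. Again $\operatorname{ord}\eta\ge2-|\delta_1-\delta_2|$.

Since $\ell$ fixes integers, in every case $\operatorname{ord}_p\eta\ge2-|\ell(\delta_1)|-|\ell(\delta_2)|$. Summing over $p$ gives
$$4-4g\ge a_\ell(P_1)+a_\ell(P_2)+4-4g,$$
a contradiction.

(b) By (a), $P$ is Galois invariant, so it descends to a structure $P_X$. The monodromy $\rho'$ of $P_X$ agrees with $\rho$ on a normal subgroup of finite index. Each element $\rho(\gamma)^{-1}\rho'(\gamma)$ centralizes the dense image of that subgroup, and so is trivial. ∎

**Lemma 2.** *(a) If all branches of $s$ take values in $\mathbb H$ and the monodromy of $P$ lies in a lattice $\Gamma$, then $P=\psi^*U_\Gamma$ for a holomorphic map $\psi$ to $X_\Gamma$.*

*(b) If $\pi^*P=\varphi^*U_\Delta$ for finite maps $\pi,\varphi$, then the monodromy group $\Gamma$ of $P$ is a lattice commensurable with $\Delta$, and $P=\psi^*U_\Gamma$.*

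*Proof.* (a) Away from the singular points, $s$ induces a map to $\mathbb H/\Gamma$. It extends by the big Picard theorem.

(b) By path lifting, all branches of $s$ take values in $\mathbb H$. The monodromy group of $\pi^*P$ has finite index in both $\Gamma$ and $\Delta$. So $\Gamma$ normalizes a lattice and preserves its limit circle. It preserves $\mathbb H$ because it permutes the branches of $s$. Now apply (a). ∎

Part (b) of the next lemma contains the known inclusions between quadrilateral groups [Si]; compare [VF, §4.3].

**Lemma 3.** *Let $P$ be a structure on $\mathbb P^1$ with $n\ge4$ singular points, and let $\psi$ be a nonconstant rational function.*

*(a) At least four unramified points of $\psi$ lie over singular points of $P$.*

*(b) Suppose $P=U_\Gamma$ and $\psi^*P$ has nontrivial local monodromy at no more than four points. Then $n=4$ and $\psi^*P=U_M$ for a normal subgroup $M$ of $\Gamma$. Either $M=\Gamma$, or the inclusion is $(e,e,f,f)\subset(2,2,e,f)$ of index 2, or it is $(f,f,f,f)\subset(2,2,2,f)$ with quotient $(\mathbb Z/2)^2$.*

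*Proof.* Let $S$ be the set of points in (a). The quadratic differentials with only simple poles, all at singular points of $P$, form a space of dimension $n-3$. Take $Q\ne0$ in it. At a point of ramification index $m$,
$$\operatorname{ord}\psi^*Q=m(\operatorname{ord}Q+2)-2.$$
Thus the poles of $\psi^*Q$ are simple and lie in $S$. Its divisor has degree $-4$, which proves (a).

In (b), the points of $S$ have nontrivial monodromy, so $|S|=4$ and all other points have trivial monodromy. Injectivity of $\psi^*$ gives $n=4$. Moreover, $\psi^*Q$ has no zeros. So every ramified point has $m=2$ and lies over a cone point, whose order must be 2. Hence $\psi$ is an orbifold covering.

Some cone point has order greater than 2. Its fibre lies in $S$, so $\deg\psi\le4$. Degree 3 would force $|S|\ge3+1+1+1$. Degree 2 gives the stated inclusion. In degree 4 the other three fibres have type $2+2$, which gives the Galois covering with group $(\mathbb Z/2)^2$. ∎

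## 3. Models of a hypergeometric local system

Let $E(v)$ be the hypergeometric structure with exponent differences $v\in\mathbb C^3$. Every structure with singular points in $\{0,1,\infty\}$ has this form. We use the following classical facts of Riemann and Schwarz.

- The monodromy lifts to three matrices in $\mathrm{SL}_2$ with product 1 and traces $-2\cos\pi v_j$. It is reducible exactly on the *walls* $v_1\pm v_2\pm v_3\in2\mathbb Z+1$. It is solvable on the *dihedral lines*, where two coordinates lie in $\frac12+\mathbb Z$.
- An irreducible triple is determined by its traces. So every irreducible representation of $\pi_1(\mathbb P^1\setminus\{0,1,\infty\})$ is hypergeometric. Off the walls, $E(v)$ and $E(v-n)$ have the same monodromy for all $n$ in
$$\Lambda=\{n\in\mathbb Z^3:n_1+n_2+n_3\text{ is even}\}.$$
- The walls cut $\mathbb R^3$ into open octahedra $\|v-n\|_1<1$, $n\in\Lambda$, and open tetrahedra, one inscribed in each unit cube. On the tetrahedra the monodromy is that of a spherical triangle, hence unitary. If $v$ is real and $\|v\|_1<1$, the Schwarz triangle is hyperbolic. Then $s$ takes values in $\mathbb H$ and the monodromy lies in $\mathrm{PSL}_2(\mathbb R)$.

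Let $\sigma$ be the monodromy of $E(v)$, and assume it is Zariski dense. A *model* of $\sigma$ is a hypergeometric structure $E'$ that has monodromy $\tau\sigma$ for some $\tau\in\mathrm{Aut}(\mathbb C)$ and satisfies $a_\ell(E')>0$ for some $\ell$. Note that $a_\ell(E(v))=1-\|\ell(v)\|_1$.

**Lemma 4.** *A model exists. If it is unique, then it is a rational pull-back of $U_\Delta$ for an arithmetic triangle group $\Delta$.*

*Proof.* **Case $v\notin\mathbb Q^3$.** We show that there are infinitely many models.

As $\ell$ varies, $\ell(v)$ fills a real affine subspace $A$ of positive dimension. An affine function with rational coefficients that vanishes on $A$ also vanishes at $v$. So $A$ lies in no wall and in no dihedral line. There are only countably many of these, so $A$ contains a line $\lambda$ that lies in no wall and is not dihedral.

Suppose a ray of $\lambda$ avoids all the octahedra. The walls then cut it into chords of tetrahedra. The endpoints of a chord lie on no common face. They are also not interior to a face, since the ray would then enter an octahedron. So they are interior points of opposite edges.

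Opposite edges are crossed diagonals of opposite faces of the cube. The ray therefore stays in one column of cubes. It is thus parallel to an axis, and it passes through the centres of the faces. So $\lambda$ is dihedral, a contradiction.

Hence $\lambda$ meets infinitely many octahedra. Whenever $\|\ell(v)-n\|_1<1$ with $n\in\Lambda$, the structure $E(v-n)$ is a model.

**Case $v\in\mathbb Q^3$.** All traces of the lifted group are integer polynomials in the numbers $2\cos\pi v_j$. They are therefore integers of a fixed totally real field. Each $\tau\sigma$ is the monodromy of some $E(mv)$ with $m\in\mathbb Z$. So it is either unitary or the monodromy of a model with real exponents.

If all the $\tau\sigma$ were unitary, the traces would have bounded conjugates and so take finitely many values. This contradicts density. Hence there is a model $E_1$ with a hyperbolic Schwarz triangle. Let $\sigma_1$ be its monodromy, with image $M\subset\mathrm{PSL}_2(\mathbb R)$.

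Suppose $E_1$ is the only model. Let $M^{(2)}\subset\mathrm{SL}_2(\mathbb R)$ be generated by the squares of lifts of elements of $M$, and let $k$ be its trace field. Since the traces are integral, $\mathcal O=\mathcal O_k[M^{(2)}]$ is an order in a quaternion algebra over $k$ [MR, Chapters 3 and 8].

If $\tau$ is nontrivial on $k$, then $\tau\sigma_1$ is not conjugate to $\sigma_1$. By uniqueness it is unitary. So the algebra ramifies at every real place except the given one, and $\mathcal O^1/\pm1$ is an arithmetic lattice. Its normalizer $\Delta$ is an arithmetic lattice containing $M$.

By Lemma 2(a), $E_1$ is a rational pull-back of $U_\Delta$. By Lemma 3(a), $\Delta$ is a triangle group. ∎

## 4. Proof of Theorem 2

**Step 1: a correspondence.** In both parts there are a Galois covering $\pi:C\to\mathbb P^1_x$, a map $\varphi:C\to\mathbb P^1_z$ and a hypergeometric structure $E$, with monodromy $\sigma$, such that
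$$\pi^*\rho_L\cong\varphi^*\sigma.\tag{2}$$
In part 1 this is immediate, and moreover $\pi^*L=\varphi^*E$.

For part 2 we use the standard Goursat–Kolchin argument; compare [Sh, §2]. Let $\mathbb C(C)$ contain all the $\varphi_i$. Write the pulled-back hypergeometric equations in normal form, with differential Galois groups $G_i\subset\mathrm{SL}_2$. Let $N$ be their joint Picard–Vessiot field over $\mathbb C(C)$.

The Galois group over $N$ of the normal form of $L$ is a normal subgroup of $\mathrm{SL}_2$. It is proper, since $L$ has a Liouvillian solution over $N$. So it lies in $\{\pm1\}$, and the ratios of solutions of $L$ lie in $N$. This gives a surjection
$$\mathrm{Gal}(N/\mathbb C(C))\to\mathrm{PGL}_2.$$

The kernels of the projections to the $G_i$ have trivial intersection, so their iterated commutator is trivial. Since $\mathrm{PGL}_2$ is simple and nonabelian, one of these kernels maps trivially. The surjection thus factors through some $G_i$. That group must be $\mathrm{SL}_2$, and the map is conjugate to the standard one. Restricting to monodromy gives (2).

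**Step 2: descending the models.** By (2) and Lemma 1(b), $\varphi^*E'$ descends to $\mathbb P^1_x$ for every model $E'$ of $\sigma$.

In part 1, put $P=E$. In part 2, let $P$ be any model. In both cases $\varphi^*P=\pi^*P_X$ for a structure $P_X$ on $\mathbb P^1_x$. In part 1 we have $P_X=L$, and in part 2 the monodromy of $P_X$ is some $\tau\rho_L$. It remains to show that $P_X$ is a rational pull-back of the stated kind.

If $P$ is the only model, this follows from Lemmas 4 and 2(b). So assume there is a model $E'\ne P$.

**Step 3: an invariant function.** The difference $Q=P-E'$ is a nonzero rational quadratic differential. Let $s$ be a ratio of solutions of $P$, and put
$$\xi=\int\sqrt Q,\qquad J=\{s,\xi\}=\frac{\{s,z\}-\{\xi,z\}}{Q/dz^2}.$$
Then $J$ is a rational function of $z$.

It is not constant. Otherwise $s$ would be a Möbius function of $\xi$ or of $e^{c\xi}$. Analytic continuation sends $\xi$ to $\pm\xi+b$, so the monodromy of $P$ would be solvable.

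Both $\varphi^*P$ and $\varphi^*E'$ are invariant under the Galois group of $\pi$, and hence so is $J\circ\varphi$. Therefore the subfields $\mathbb C(x)$ and $\mathbb C(z)$ of $\mathbb C(C)$ share a nonconstant element. By Lüroth's theorem,
$$\mathbb C(x)\cap\mathbb C(z)=\mathbb C(w),\qquad w=\psi(x)=\chi(z).$$

The Schwarzian $\{s,w\}$ lies in both fields, and so in $\mathbb C(w)$. It defines a structure $H$ on $\mathbb P^1_w$ with $\chi^*H=P$ and $\psi^*H=P_X$. Its singularities are regular because those of $P$ are. By Lemma 3(a), $H$ has at most three singular points. So $H$ is hypergeometric after a Möbius change of $w$. ∎

## 5. Proof of Theorems 1 and 3

Section 6 proves the following proposition.

**Proposition 5.** *Up to conjugacy there are exactly 106 exceptional groups, those of Table 1. Each has a subgroup of index 2 that lies in a triangle group.*

Apply Theorem 2 to a Heun equation. Suppose the resulting structure is $\psi^*U_\Gamma$ with $\Gamma$ not a triangle group. It has nontrivial local monodromy at no more than four points. By Lemma 3(b) it equals $U_M$ for a quadrilateral group $M$. Either $M$ is exceptional, or it lies in a triangle group, and then $U_M$ is a rational pull-back of a hypergeometric equation. This proves necessity in Theorem 1.

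Since $\mathrm{Aut}(\mathbb C)$ permutes the irreducible hypergeometric representations, the same argument applies to Theorem 3. Either (b) holds, or $\rho_L=\psi^*\sigma$ with $\psi$ rational and $\sigma$ hypergeometric.

Equality of projective monodromies gives formula (1) in the classical way. The linear monodromies differ by a character, which a prefactor $\theta$ removes. Cramer's rule then gives $r_0,r_1$ that are single-valued and of moderate growth, hence meromorphic.

For exceptional $M$, Proposition 5 gives a double cover of $X_M$, branched only at cone points, on which $U_M$ is the pull-back of a hypergeometric structure. This proves sufficiency and the statements about quadratic extensions.

Finally, we show that the cases are mutually exclusive. Suppose $M$ is exceptional and the monodromy of $U_M$ is $\psi^*\sigma$, with $\psi$ rational and $\sigma$ hypergeometric. We have $a_\ell(U_M)>0$. Lemma 1(b), applied to the Galois closure of $\psi$, gives $U_M=\psi^*P$, where $P$ has monodromy $\sigma$.

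By Lemma 2(b), $P$ is a rational pull-back of $U_\Gamma$ for a lattice $\Gamma\supset M$. Since $P$ has nontrivial local monodromy at only three points, Lemma 3(a) makes $\Gamma$ a triangle group. This contradicts the choice of $M$. ∎

## 6. Proof of Proposition 5

### 6.1 Arithmetic input

By Takeuchi [T1], there are 85 arithmetic triangle groups in 19 commensurability classes. Each class comes from a quaternion algebra $B$ over a totally real field $F$, split at exactly one real place, with finite discriminant $\mathfrak D$. By the list of inclusions in [Si], 26 of the 85 groups are maximal lattices.

These data are recorded in Table 2. Primes are denoted by their norms, and $F_n=\mathbb Q(\cos\frac{2\pi}n)$. A prime $\mathfrak p\nmid\mathfrak D$ is *wild* if it divides one of the finite orders in the first column, and *tame* otherwise. The levels in brackets are explained below.

**Table 2.**

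| $\Gamma_1$ | $F$ | Primes of $\mathfrak D$ | Other maximal triangle groups [level] | Wild primes |
|---|---|---|---|---|
| (2,3,∞) | ℚ | – | (2,4,∞) [2], (2,6,∞) [3] | 2, 3 |
| (2,4,6) | ℚ | 2, 3 | | – |
| (2,3,8) | ℚ(√2) | 2 | (2,6,8) [9] | 9 |
| (2,3,12) | ℚ(√3) | 2 | | 3 |
| (2,4,12) | ℚ(√3) | 3 | | 2 |
| (2,4,5) | ℚ(√5) | 4 | (2,4,10) [5] | 5 |
| (2,5,6) | ℚ(√5) | 9 | | 4, 5 |
| (2,3,10) | ℚ(√5) | 5 | | 4, 9 |
| (3,4,6) | ℚ(√6) | 2 | | 3 |
| (2,3,7) | $F_7$ | – | (2,3,14) [7], (2,4,7) [8] | 7, 8, 27 |
| (2,3,9) | $F_9$ | – | (2,3,18) [3] | 3, 8 |
| (2,4,18) | $F_9$ | 3, 8 | | – |
| (2,3,16) | $F_{16}$ | 2 | | 81 |
| (2,5,20) | $F_{20}$ | 4 | | 5 |
| (2,3,24) | $F_{24}$ | 2 | | 9 |
| (2,5,30) | $F_{15}$ | 9 | | 5, 16 |
| (2,3,30) | $F_{15}$ | 5 | | 9, 16 |
| (2,5,8) | ℚ(√2,√5) | 4 | | 25 |
| (2,3,11) | $F_{11}$ | – | | 32, 243 |

In each row, the primes of $\mathfrak D$ generate the narrow class group. Indeed, the narrow class number is 1 except for $\mathbb Q(\sqrt6)$ and for $F_n$ with $n=12,15,20,24$, where it is 2. In those cases the narrow Hilbert class field is $\mathbb Q(\sqrt{-2},\sqrt{-3})$ or $\mathbb Q(\zeta_n)$, and $\mathfrak D$ is inert in it.

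We use Borel's description of maximal arithmetic groups [Bo; MR, Chapter 11]. The commensurator of the class is $G=B^+/F^\times$, where $B^+$ consists of the elements of totally positive reduced norm. For $\mathfrak p\nmid\mathfrak D$ of norm $q$, the group $G$ acts on a tree of valence $q+1$. Put
$$\varepsilon_{\mathfrak p}(\gamma)=\operatorname{ord}_{\mathfrak p}(\operatorname{nrd}\gamma)\bmod2,$$
and call $\gamma$ *odd* at $\mathfrak p$ if this is 1.

The *level* of a lattice in the class is the product of the primes at which it has an odd element. It is invariant under conjugation. The lattice has finite orbits on each tree. So it stabilizes an edge at the primes dividing its level, and a vertex at all other primes.

For squarefree $\mathfrak n$ prime to $\mathfrak D$, let $\Gamma_{\mathfrak n}$ be the stabilizer in $G$ of such a configuration, with edges at the primes dividing $\mathfrak n$. By strong approximation and the statement on narrow class groups, $G$ is transitive on these configurations, even with the edges oriented. Write $\mu=2g-2+\sum(1-1/e_i)$ for the area divided by $2\pi$. We obtain the following facts.

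- **(B1)** $\Gamma_{\mathfrak n}$ is unique up to conjugacy, and the characters $\varepsilon_{\mathfrak p}$ with $\mathfrak p\mid\mathfrak n$ are independent on it. Every lattice of level $\mathfrak n$ is conjugate into $\Gamma_{\mathfrak n}$.
- **(B2)** Let $\mathfrak n=\mathfrak m\mathfrak p$. Then $\Gamma_{\mathfrak m}$ acts on $\mathbb P^1(\mathbb F_q)$ through a subgroup of $\mathrm{PGL}_2(\mathbb F_q)$ containing $\mathrm{PSL}_2(\mathbb F_q)$. A point stabilizer is $K=\ker(\varepsilon_{\mathfrak p}|\Gamma_{\mathfrak n})$. In particular $K$ is not normal in $\Gamma_{\mathfrak m}$, and $\mu(\Gamma_{\mathfrak n})=\frac{q+1}2\,\mu(\Gamma_{\mathfrak m})$.
- **(B3)** $\Gamma_{\mathfrak n}$ has a unique fixed point in each tree. So the $\Gamma_{\mathfrak n}$ are exactly the maximal lattices in the class.

Parabolic elements have square norm. If $\gamma$ has finite order $e>2$, computing $\operatorname{trd}^2/\operatorname{nrd}$ gives
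$$\operatorname{nrd}\gamma\equiv4\cos^2(\pi/e)\pmod{F^{\times2}}.\tag{3}$$
The right side is a unit at $\mathfrak p$ unless $e=2p^k$, where $p$ is the residue characteristic.

A triangle group with an odd element has two odd generators, and one of them has order greater than 2. Formula (3) therefore shows that the groups in the first column of Table 2 have level 1, and gives the seven bracketed levels. Call these 26 levels the *triangle levels*. Each is 1 or a prime. Hence:

> A lattice in the class lies in a triangle group if and only if its level is a triangle level.

**Cycle types.** Suppose that $\Gamma_{\mathfrak m}=T$ in (B2) is a triangle group. The kernel of reduction modulo $\mathfrak p$ is a pro-$p$ group. Elements of $\mathrm{PGL}_2(\mathbb F_q)$ have order $p$ or order prime to $p$. No generator of $T$ acts trivially, since the image is not cyclic. So a generator of order $p^km$, with $p\nmid m$, acts as follows.

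- If $m=1$, it has one fixed point and its other cycles have length $p$. The same holds for a parabolic generator.
- If $m>1$, it has zero or two fixed points and its other cycles have length $m$. For $m>2$ there are two exactly when $m\mid q-1$.

The case $m=2$ is decided below by parity, since the three permutations have product 1. A cycle of length $c$ of a generator of order $e$ gives a point of order $e/c$ on $X_K$.

We now find all quadrilateral $\Gamma_{\mathfrak n}$.

### 6.2 Levels with a tame prime

Let $\Gamma_{\mathfrak n}$ be quadrilateral, with $\mathfrak n=\mathfrak m\mathfrak p$ and $\mathfrak p$ tame. Squares of its elements lie in $\Gamma_1$, which has no $p$-torsion. By (3), its generators that are odd at $\mathfrak p$ have order 2.

Their number is positive and even. It is not 4, because $(2,2,2,2)$ is not hyperbolic. So $\Gamma_{\mathfrak n}=(2,2,e,f)$ and $K=(e,e,f,f)$.

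Since $K$ is not normal in $\Gamma_{\mathfrak m}$, Lemma 3(b) shows that $T=\Gamma_{\mathfrak m}$ is one of the 26 triangle groups. Its finite orders are prime to $p$. By the cycle types, $T=(e,f,h)$ with $h$ finite. The equality $\mu(K)=(q+1)\mu(T)$ becomes
$$q=1+\frac{2}{h\,\mu(T)}.\tag{4}$$

Tame primes are odd. The complete list of odd integer solutions of (4) follows. Values in brackets are not norms of tame primes.

| $T$ | $q$ | $T$ | $q$ |
|---|---|---|---|
| (2,3,∞) | 5, 7 | (2,3,10) | 11 |
| (2,4,∞) | [3], 5 | (3,4,6) | [3] |
| (2,4,6) | 5, 7, 13 | (2,3,7) | 13, 29, 43 |
| (2,3,8) | 7, 17, 25 | (2,3,9) | [5], [13], 19 |
| (2,3,12) | [3], [9], 13 | (2,3,18) | [7] |
| (2,4,12) | [7] | (2,5,20) | [5] |
| (2,4,5) | 9, 11, [21] | (2,3,24) | [9] |

Conversely, in each unbracketed case $h$ divides $q+1$, and the finite ones among $e,f$ divide $q-1$. The cycle types then give $K=(e,e,f,f)$. Since $\mathfrak n$ is not a triangle level, Lemma 3(b) gives $\Gamma_{\mathfrak n}=(2,2,e,f)$. Counting the primes of each norm, we obtain **30** levels.

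### 6.3 Levels with only wild primes

A quadrilateral group has $\mu\le2$. By (B2), this excludes all levels divisible by 81 for (2,3,16), by 16 for (2,5,30), by 25 for (2,5,8), or by 243 for (2,3,11). It also excludes the level $9\cdot16$ for (2,3,30).

The next table treats all remaining prime levels that are not triangle levels, and the levels $2\cdot3$ and $7\cdot8$. Exponents denote repeated cycle lengths.

| | $T$ | $q$ | Cycle types | $K$ |
|---|---|---|---|---|
| 1 | (2,4,∞) | 3 | 2 1²; 4; 3 1 | (2,2,∞,∞) |
| 2 | (2,3,12) | 3 | 2 1²; 3 1; 4 | (2,2,3,3) |
| 3 | (2,4,12) | 2 | 2 1; 2 1; 3 | (2,2,4,4) |
| 4 | (2,5,6) | 4 | 2² 1; 5; 3 1² | (2,2,6,6) |
| 5 | (2,3,10) | 4 | 2² 1; 3 1²; 5 | (2,2,3,3) |
| 6 | (3,4,6) | 3 | 3 1; 4; 2 1² | (3,3,6,6) |
| 7 | (2,3,14) | 8 | 2⁴ 1; 3³; 7 1² | (2,2,14,14) |
| 8 | (2,5,20) | 5 | 2³; 5 1; 4 1² | (5,5,20,20) |
| 9 | (2,3,24) | 9 | 2⁵; 3³ 1; 8 1² | (3,3,24,24) |
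| 10 | (2,5,6) | 5 | 2³; 5 1; 6 | (1;5) |
| 11 | (2,3,10) | 9 | 2⁵; 3³ 1; 10 | (1;3) |
| 12 | (2,3,7) | 27 | 2¹⁴; 3⁹ 1; 7⁴ | (1;3) |
| 13 | (2,3,9) | 8 | 2⁴ 1; 3³; 9 | (1;2) |
| 14 | (2,5,30) | 5 | 2³; 5 1; 6 | (1;5,5) |
| 15 | (2,3,30) | 9 | 2⁵; 3³ 1; 10 | (1;3,3) |
| 16 | (2,3,30) | 16 | 2⁸ 1; 3⁵ 1²; 15 1² | (2,2,3,3,30,30) |
| 17 | (2,3,11) | 32 | 2¹⁶ 1; 3¹¹; 11³ | (2;2) |

*Rows 1–9.* As before, Lemma 3(b) gives $\Gamma_{\mathfrak n}=(2,2,e,f)$.

*Rows 10–13.* Here $K=(1;e)$. The covering involution fixes the unique cone point, so it has four fixed points. Thus $\Gamma_{\mathfrak n}=(2,2,2,2e)$, and all four generators are odd.

*Rows 14–15.* If $\Gamma_{\mathfrak n}$ were quadrilateral, all four generators would be odd, and one would have order 10 or 6 respectively. By (3), its norm is $(5+\sqrt5)/2$ or $3$ modulo squares. Each has valuation 2 at the relevant prime of $F_{15}$, a contradiction.

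*Row 16.* A quadrilateral $\Gamma_{\mathfrak n}$ would have signature $(3,4,4,30)$. Every involution of $K$ would then be a square in $G$, and so have square norm. But the 15th power of an element of order 30 has norm $4\cos^2(\pi/30)$ modulo squares, and $\cos(\pi/30)\notin F_{15}$.

*The remaining levels.* If $\Gamma_{\mathfrak n}$ is quadrilateral, the common kernel of the $\varepsilon_{\mathfrak p}$ defines a Galois covering of the sphere with at most four branch points, each of index 2. Its genus is therefore at most 1. This excludes row 17.

For composite $\mathfrak n$, this kernel is a point stabilizer for the action of $\Gamma_1$ on the product of the projective lines. The cycle types give:

| $\Gamma_1$ | $\mathfrak n$ | $\mu$ of kernel | Cone orders | Genus |
|---|---|---|---|---|
| (2,5,6) | 4·5 | 4 | none | 3 |
| (2,3,10) | 4·9 | 10/3 | 3, 3 | 2 |
| (2,3,7) | 7·27 | 16/3 | 3, 3 | 3 |
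| (2,3,7) | 8·27 | 6 | none | 4 |
| (2,3,9) | 3·8 | 2 | none | 2 |

All of these are excluded. So is the last level, $7\cdot8\cdot27$, whose curve covers one of them.

We have found **13** further levels. Together with §6.2, these are the 43 levels of Table 1. In each case the subgroup $K$ of index 2 lies in a triangle group.

### 6.4 Counting the subgroups

Let $M$ be exceptional of level $\mathfrak n$. Then $M\subset\Gamma_{\mathfrak n}$, and $\Gamma_{\mathfrak n}$ is not a triangle group. By Lemma 3(b), $\Gamma_{\mathfrak n}$ is one of the 43 groups and $M$ is normal in it. Conversely, every quadrilateral subgroup of level $\mathfrak n$ in one of these groups is exceptional, and its intersection with $K$ has index 2 in it.

By maximality, $\Gamma_{\mathfrak n}$ is the normalizer of $M$ and is its own normalizer. So distinct such subgroups are not conjugate.

If $\Gamma_{\mathfrak n}=(2,2,e,f)$ with $e,f>2$, its only proper quadrilateral subgroup is $K$, which has smaller level. This is type A, and it occurs for 15 levels.

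Now let $\Gamma_{\mathfrak n}=(2,2,2,f)$, and let $\gamma$ be the generator of order $f$. There are three nontrivial characters to $\mathbb Z/2$ that vanish on $\gamma$. The proper quadrilateral subgroups are their three kernels, of signature $(2,2,f,f)$, and the common kernel $(f,f,f,f)$. Such a subgroup has smaller level exactly when some $\varepsilon_{\mathfrak p}$ with $\mathfrak p\mid\mathfrak n$ vanishes on it.

Let $r$ be the number of primes $\mathfrak p\mid\mathfrak n$ with $\varepsilon_{\mathfrak p}(\gamma)=0$.

- In rows 10–13 we have $r=0$, and all five groups are exceptional. This is type C.
- At level 6, $\gamma$ is parabolic and $r=2$. Two groups are exceptional. This is type D.
- At the other 23 levels we have $r=1$; at level 56 this uses that $\gamma$ is odd at 7, by (3). Three groups are exceptional. This is type B.

The total is $15+4\cdot5+2+23\cdot3=106$. ∎

## 7. An example

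The equation
$$x(x^2-34x+1)\,y''+(2x^2-51x+1)\,y'+\tfrac14(x-10)\,y=0$$
is satisfied by the square root of the generating function of Apéry's numbers for $\zeta(3)$. It uniformizes the group generated by $\Gamma_0(6)$ and the Fricke involution [Be]. This group has level 6, so it is exceptional.

A hypergeometric solution of its normal form, with argument in $\mathbb C(x,\sqrt{x^2-34x+1})$, appears in [IH]. By Theorem 3 the square root is unavoidable: no formula (1) with rational data exists, for any complex hypergeometric parameters.
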